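\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\Sg}{\mathfrak S}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{On higher correlations of the sum-of-squares function
and related multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjectured asymptotic formula for
$$\sum_{n\le x}f_1(n+a_1h)\cdots f_k(n+a_kh)$$
with any number $k$ of factors, for almost all $h\le H$, as soon as
$\ln H/\ln\ln x\to\infty$ and $H\le x$. Each $f_i$ may be the sum-of-squares
function, its reciprocal, the indicator function of sums of two squares, or a
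divisor function of any order. For $k\ge3$, earlier results of this kind
required $H$ to be at least a power of $x$.
\end{abstract}

\section{Introduction}

Let $f_1,\dots,f_k$ be multiplicative functions and let $a_1,\dots,a_k$ be
distinct non-negative integers. The sums
$$S(x;h)=\sum_{n\le x}f_1(n+a_1h)\cdots f_k(n+a_kh)$$
test whether nearby integers factorize independently. The classical choices for
$f_i$ are the divisor functions $\tau_m$, the number $r(n)$ of representations
of $n$ as a sum of two squares, and the indicator function of the set
$\mathcal B=\{n:r(n)>0\}$.

The study of the case $k=2$ goes back to Ingham \cite{Ing}. When one factor is
$\tau$ or $r$, it can be opened as a divisor sum. In this way Iudelevich
\cite{Iud} proved that
$$\mathop{{\sum}'}_{n\le x}\frac{r(n)}{r(n+1)}\sim\frac{cx}{(\ln x)^{3/4}},$$
where terms with zero denominator are omitted. For two divisor functions of
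arbitrary orders, Matom\"aki, Radziwi{\l\l} and Tao \cite{MRT1} found the
asymptotics for almost all $h$ up to a power of $\ln x$. In 2026 Walsh
\cite{W2} did so for every fixed $h$.

Much less is known for $k\ge3$. The sum of $\tau(n)\tau(n+h)\tau(n+2h)$ was
evaluated on average over $h\le H$ by Browning \cite{Br} for
$H\ge x^{3/4+\varepsilon}$ and by Blomer \cite{Bl} for
$H\ge x^{1/3+\varepsilon}$. Matthiesen \cite{Mat} treated all $k$ and a wide
class of functions when $H\asymp x$. For divisor functions, Matom\"aki,
Radziwi{\l\l}, Shao, Tao and Ter\"av\"ainen \cite{MRSTT} reached
$H\ge x^\varepsilon$ for all $k$; see also \cite{Wang}. For $\mathcal B$, the
expected formula is the $k$-tuples conjecture of Freiberg, Kurlberg and
Rosenzweig \cite{FKR}, whose present state is described in \cite{Fr}.

Here we replace the power of $x$ by a power of $\ln x$, for every $k$. Let
$\mathscr M$ be the class of multiplicative functions $f$ for which there are
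positive integers $B,D$ such that $0\le f(n)\le\tau(n)^B$, the value $f(p)$ at
primes $p\nmid D$ depends only on $p\bmod D$, and $f(p)>0$ for
$p\equiv1\pmod D$. Let $\kappa=\kappa(f)$ be the mean of $f(p)$ over the reduced
classes. Let $\mathcal X$ be the group of characters modulo $D$ that equal $1$ at
all $p\nmid D$ with $f(p)>0$. Write $n_w$ for the largest divisor of $n$ composed
of primes $p\le w$, and put
$$V=\prod_{p\le w}\Bigl(1-\frac1p\Bigr),\qquad
f^{[w]}(n)=\frac{V^{\kappa-1}}{\Gamma(\kappa)}\,f(n_w)
\sum_{\chi\in\mathcal X}\chi(n/n_w).$$
The singular series is defined by
$$\Sg(h)=\lim_{w\to\infty}\Sg_w(h),\qquad
\Sg_w(h)=\lim_{y\to\infty}\frac1y\sum_{n\le y}\prod_{i}f_i^{[w]}(n+a_ih).$$
We show in \S\ref{main} that it is a finite sum of convergent Euler products.

\begin{theorem}\label{T}
Let $k\ge2$, $f_1,\dots,f_k\in\mathscr M$ and
$\varkappa=\sum_i(\kappa(f_i)-1)$. For every $\varepsilon>0$ there is a constant
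$C$, depending on $\varepsilon$, the $f_i$ and the $a_i$, such that
\begin{equation}\label{goal}
\sum_{h\le H}\bigl|S(x;h)-\Sg(h)\,x(\ln x)^{\varkappa}\bigr|
\le\varepsilon Hx(\ln x)^{\varkappa}
\end{equation}
whenever $x\ge C$ and $(\ln x)^C\le H\le x$.
\end{theorem}

For example, let $H\le x$ and $\ln H/\ln\ln x\to\infty$. Then for all but $o(H)$
values $h\le H$ we have
\begin{align*}
\#\{n\le x:\ n+a_1h,\dots,n+a_kh\in\mathcal B\}
 &=(c_1(h)+o(1))\,x(\ln x)^{-k/2},\\
\sum_{n\le x}r(n+a_1h)\cdots r(n+a_kh)&=(c_2(h)+o(1))\,x,\\
\sum_{n\le x}\tau_{m_1}(n+a_1h)\cdots\tau_{m_k}(n+a_kh)
 &=(c_3(h)+o(1))\,x(\ln x)^{m_1+\dots+m_k-k},\\
\mathop{{\sum}'}_{n\le x}\frac{r(n)\,r(n+2h)}{r(n+h)\,r(n+3h)}
 &=(c_4(h)+o(1))\,x(\ln x)^{-3/2}.
\end{align*}
The $c_j(h)$ are given by the corresponding singular series. In particular,
$c_1(h)$ is the constant predicted in \cite{FKR}.

The proof runs as follows. In \S\ref{trans} we separate the small primes. What
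remains is to show that $f_i$, with its mean value subtracted, does not correlate
with nilsequences on almost all very short intervals. In
\S\S\ref{dil}--\ref{key} we prove a statement of this type
(Theorem~\ref{K}) for any bounded function that is almost invariant under
multiplication by primes from a suitable range. The function need not be
multiplicative. This generality is used twice: it permits an induction on the
degree, and it lets us apply the statement in \S\ref{compl} to a bounded function
built from the unbounded or sparse function $f_i$.

The inductive step has two parts. First, the moduli of the top-degree components
of an invariant function are invariant functions of lower degree, and so they are
constant. A continuous component without zeros is a polynomial phase times a
function of lower degree. Second, we show by repeated doubling of the distance
between two intervals that the leading coefficient of this phase is that of
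$n^{iT}$, for a single $T$, up to a rational number. Twisting by $n^{-iT}$ then
lowers the degree.

Several ingredients come from earlier work. Comparing local frequencies by means
of dilations, with the aim of recognizing $n^{iT}$, is the method of
\cite{MRT2,MRTTZ}. Walsh \cite{W1} used estimates for sums over primes as an
expansion property. Under the generalized Riemann hypothesis he obtained our
range of $H$ for linear phases and bounded multiplicative functions; see also
Pilatte \cite{Pil}. We use instead the zero-free half-plane of \cite{OAI}, and
only through Lemma~\ref{primes}. Decompositions into top-degree components in an
ultraproduct are due to Szegedy \cite{Sz}. The topological obstruction to
non-vanishing is noted in \cite{GTZ}. The use of a sieve majorant follows
\cite{GT1,Mat,TZ}.

We do not obtain the formula for an individual fixed $h$ when $k\ge3$. A power of
$\ln x$ is the natural limit of our method. If $H$ is much smaller than
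$(\ln x)^{(k-1)/2}$, then a typical element of $\mathcal B$ lies in none of the
configurations counted, and diagonal terms dominate in \S\ref{compl}.

\section{Auxiliary Results}

We argue by contradiction and pass to an ultraproduct of counterexamples. Thus
$x$ is an unlimited number and $\LL=\ln x$, while $k$, $a_i$, $f_i$ are standard.
The symbols $O(1)$ and $o(1)$ denote limited and infinitesimal quantities. The
words ``measurable'' and ``almost every'' (a.e.) refer to Loeb measures. We use
freely Fubini's theorem for these measures, and the fact that a bounded
measurable function is a.e.\ the standard part of a bounded internal one. We
write $\E$ for a mean value, $[N]=\{1,\dots,\lfloor N\rfloor\}$ and
$e(t)=e^{2\pi it}$. Finally, $\langle\beta\rangle$ is the representative of
$\beta\bmod1$ in $(-\frac12,\frac12]$, and $\|\beta\|=|\langle\beta\rangle|$.

By \cite{OAI}, no Dirichlet $L$-function vanishes in the half-plane
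$\operatorname{Re}s>7/8$. Perron's formula therefore gives the following.

\begin{lemma}\label{primes}
For a character $\chi$ of modulus at most $x$, $|t|\le x^{O(1)}$ and
$2\le y\le x$,
$$\sum_{p\le y}\chi(p)p^{it}\ln p
=\mathbb I_{\chi=\chi_0}\frac{y^{1+it}}{1+it}+O(y^{9/10}\LL^2).$$
\end{lemma}

For an unlimited $z\le x$ put
$f^*(n)=f(n)\,n_z^{1/\ln z}\prod_{p^\nu\|n}\nu$. Let $\Delta(h)$ denote
$\prod_{p\mid h}(1+1/p)^{c}$ with a sufficiently large constant $c$. The next
lemma consists of special cases of the theorems of Shiu \cite{Shiu} and Henriot
\cite{Hen}.

\begin{lemma}\label{upper}
Let $y=x^{1+o(1)}$ and $1\le h\le x$. Let $W\le\LL$ have as its prime factors
exactly the primes $p\le w$, and let $(b,W)=1$. Then, uniformly in $z$,
$$\sum_{\substack{n\le y\\ n\equiv b\ (W)}}f^*(n)\ll\frac yW(V\LL)^{\kappa-1},
\qquad
\sum_{n\le y}\prod_if_i^*(n+a_ih)\ll\Delta(h)\,y\LL^\varkappa .$$
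\end{lemma}

\begin{lemma}\label{one}
Let $N$ be unlimited, let $i\ge1$ be standard, and consider primes with
$\ln p=o(\ln N)$. If $N^i\langle\beta\rangle$ is limited, then it equals
$(N/p)^i\langle p^i\beta\rangle$ for all such $p$. Otherwise the latter number is
limited for at most one $p$.
\end{lemma}

\begin{proof}
The first claim is clear. Suppose that
$\beta=j/p^i+O(N^{-i})=j'/p'^i+O(N^{-i})$ with $p\ne p'$. Then the two fractions
are equal, and so they are integers.
\end{proof}

A \emph{nilsequence of degree $s$} is a function $F(g(m)\Gamma)$. Here $G/\Gamma$
is a standard nilmanifold with $G$ connected and simply connected,
$G=G_0=G_1\supseteq\dots\supseteq G_{s+1}=\{1\}$ is a rational filtration by
connected subgroups, $g$ is an internal polynomial sequence adapted to it, and
$F$ has limited Lipschitz norm. In degree $0$ these are the constants. The
complexity is at most $M$ if the filtered nilmanifold is among the first $M$ in a
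fixed enumeration and the Lipschitz norm is at most $M$.

The following is the inverse theorem for the Gowers norms \cite{GTZ}, in the
relative form of \cite{DK}, together with its converse \cite[\S11]{GT1}.

\begin{lemma}\label{inv}
Let $s\ge1$ and let $N$ be unlimited. Let $\nu\ge0$ satisfy
$\|\nu-c\|_{U^{2s+2}[N]}=o(1)$ for some $c\asymp1$, and let $|v|\ll\nu$. Then
$\|v\|_{U^{s+1}[N]}=o(1)$ if and only if $\sum_{m\in P}v(m)u(m)=o(N)$ for all
progressions $P\subset[N]$ of standard difference and all nilsequences $u$ of
degree $s$.
\end{lemma}

Write $g(m)=g_0g_1^m\cdots g_s^{\binom ms}$ with $g_i\in G_i$. As in \cite{GT2},
the sequence $g$ is \emph{irrational} on $[N]$ if $N^i\|\xi(g_i)\|$ is unlimited
for $1\le i\le s$ and every standard non-trivial $i$-horizontal character $\xi$.
Replacing $g(m)$ by $g(pm+m_0)$ multiplies $\xi(g_i)$ by $p^i$. We need the
factorization and counting lemmas of \cite{GT2}.

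\begin{lemma}\label{GT}
\textup{(i)} Every polynomial sequence on $[N]$ is a product
$g^{\rm sm}g'g^{\rm rat}$. Here $g^{\rm sm}$ is limited and has increments
$O(1/N)$, the sequence $g'$ is irrational in a standard rational filtered
subgroup, and $g^{\rm rat}(m)\Gamma$ runs with a standard period through standard
rational points.

\textup{(ii)} Let $g$ be irrational and let $\psi_1,\dots,\psi_t$ be a standard
translation-invariant system of linear forms. Let $\mathbf m=O(N)$ run through a
coset of a standard lattice in a box with sides $\asymp N$. Then
$(g(\psi_j(\mathbf m))\Gamma)_j$ is equidistributed in the Leibman nilmanifold
of the system.
\end{lemma}

We use (ii) for a cube, where the Leibman nilmanifold is the space of Host--Kra
cubes. We also use it for two cubes with a common vertex, where it is the fibre
product of two such spaces.

Let $s\ge1$. A \emph{model} on $[N]$ consists of a filtered nilmanifold as above,
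an irrational sequence $g$, and a standard integer $r\ge1$. A function is
\emph{modelled} by a standard continuous function $F$ if it equals
$$F(m/N,\ m\bmod r,\ g(m)\Gamma)+o(1).$$
The argument of $F$ is equidistributed. So a non-strict inequality that holds for
a.e.\ $m$ holds for $F$ everywhere.

The group $G_s$ is central, and $F$ has a Fourier expansion $\sum_\xi F_\xi$ with
$F_\xi(t,j,uy)=e(\xi(u))F_\xi(t,j,y)$ for $u\in G_s$. We call $\xi$ the
\emph{frequency}. Functions of frequency $0$ factor through $G/G_s$, which has
degree $s-1$. Functions of non-zero frequency are orthogonal to nilsequences of
degree $s-1$ on every subprogression. This follows from Lemma~\ref{GT}(ii) and
Lemma~\ref{inv}, since the group of $s$-dimensional cubes contains $G_s$ at each
single vertex.

\begin{lemma}\label{models}
\textup{(i)} Finitely many nilsequences of degree $s$ are modelled in a single
model. Any two models have a common refinement, in which the functions modelled
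in either of them are modelled. Frequencies are carried to frequencies by
injective homomorphisms.

\textup{(ii)} For all but countably many primes with $\ln p=o(\ln N)$, the
substitution $m\mapsto pm+m_0$ turns a model on $[N]$ into a model on $[N/p]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{GT}(i) in the product nilmanifold. Absorb $g^{\rm sm}$ into the
variable $m/N$ and $g^{\rm rat}$ into the variable $m\bmod r$, passing to a
lattice of finite index. The top group of the new filtration projects into each
of the old top groups, and this gives the maps on frequencies. If $\xi\ne0$ were
carried to $0$, then every function of frequency $\xi$ would be orthogonal to
itself. Part (ii) is Lemma~\ref{one}, applied to each horizontal character.
\end{proof}

For a modelled function let $\sigma_1\ge\sigma_2\ge\cdots$ be the pointwise
decreasing rearrangement of the numbers $|F_\xi|$. Each $\sigma_j$ is continuous
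and has frequency $0$. Suppose that two modelled functions differ by at most
$\delta$ a.e. By Parseval's identity in a common refinement, their sequences
$(\sigma_j)$ then differ a.e.\ by at most $\delta$ in $\ell^2$. Hence
$\sigma_j(\Phi)$ is well defined for any a.e.\ uniform limit $\Phi$ of modelled
functions. It is compatible with restriction to subintervals, and
\begin{equation}\label{pars}
\int|\Phi|^2=\int\sum_j\sigma_j(\Phi)^2 .
\end{equation}

\begin{lemma}\label{top}
If $F_\xi(t,j,\cdot)$ has no zeros for some $t,j$, then there is a real
polynomial $P$ of degree at most $s$ such that $e(P(m))$ is modelled and has
frequency $\xi$. The coefficient of $m^s$ in such a polynomial is unique up to
$O(N^{-s})$ and a fraction with standard denominator.
\end{lemma}

\begin{proof}
Since $G$ is simply connected, $F_\xi/|F_\xi|$ lifts to $e(\phi)$ with $\phi$
continuous on $G$. The map $\gamma\mapsto\phi(y\gamma)-\phi(y)$ does not depend
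on $y$ and is a homomorphism $\Gamma\to\mathbb Z$. By Mal'cev's theorem it
extends to a continuous homomorphism $\Lambda:G\to\mathbb R$. We have
$\phi(uy)=\phi(y)+\xi(u)$ for $u\in G_s$. So $\Lambda=\xi$ on $\Gamma\cap G_s$,
and hence on $G_s$. Take $P=\Lambda\circ g$.

The quotient of two such phases has frequency $0$. It therefore correlates with a
nilsequence of degree $s-1$ on a subprogression, and the last claim follows by
Weyl differencing.
\end{proof}

Let $\mathcal C$ denote complex conjugation. For a small standard $\vartheta>0$
and $m$ in the middle third of $[N]$, put
$$\DD v(m)=\E_{\mathbf y,\mathbf y'\in[\vartheta N]^{s+1}}
\prod_{0\ne\omega\in\{0,1\}^{s+1}}
\mathcal C^{|\omega|+1}v\bigl(m+\omega\cdot(\mathbf y-\mathbf y')\bigr).$$
Then $\DD(cv)=c\,\DD v$ for $|c|=1$. For $|v|,|v'|\le1$ we have, at every point,
\begin{equation}\label{lip}
|\DD v-\DD v'|\ll_\vartheta\E_{[N]}|v-v'|.
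\end{equation}

\begin{lemma}\label{dual}
If $v$ is modelled by $F$, then $\DD v$ agrees a.e.\ with a function modelled by
some $F^\sharp$ that does not depend on $g$ or $N$. Moreover,
$(F^\sharp)_\xi=(F_\xi)^\sharp$.
\end{lemma}

\begin{proof}
Define $F^\sharp(t,j,y)$ by the same product. Average it over the real and
modular increments, and over the Host--Kra cubes with first vertex $y$. These
sets of cubes are diagonal translates of one another, so $F^\sharp$ is
continuous. Let $v^\sharp$ be modelled by $F^\sharp$. By Lemma~\ref{GT}(ii), each
of $\int|\DD v|^2$, $\int\DD v\,\overline{v^\sharp}$ and $\int|v^\sharp|^2$
equals $\int|F^\sharp|^2$. Thus $\DD v=v^\sharp$ a.e.

The group of $(s+1)$-dimensional cubes contains a diagonal copy of $G_s$ on every
edge. So a product of components survives the averaging only if all of them have
the same frequency, and the result then has that frequency.
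\end{proof}

\section{Transformation of the sum $S(x;h)$}\label{trans}

Suppose that Theorem~\ref{T} fails for a standard $\varepsilon>0$. Then there are
$x$ and $H\le x$ such that $\psi=\ln H/\ln\LL$ is unlimited and the left side $E$
of \eqref{goal} exceeds $\varepsilon Hx\LL^\varkappa$.

Let $f$ be one of the $f_i$. Put $Q=\prod_{p\le w}p^{2w}$, and let
$\sqrt Q\mid W\mid Q$ and $(b,W)=1$. On the class $b\bmod W$ we use the notation
$$\tilde f(n)=\frac{f(n)}{(V\LL)^{\kappa-1}},\qquad
\gamma=\frac1{\Gamma(\kappa)}\sum_{\chi\in\mathcal X}\chi(b).$$
For large standard $w$, apply the Selberg--Delange method \cite[Ch.~II.5]{Ten} to
each twist of $f$ by a character modulo $W$. Only the characters induced from
$\mathcal X$ contribute to the leading term, and the mean of $\tilde f$ on the
class is
$$\frac1{\Gamma(\kappa)}\sum_{\chi\in\mathcal X}\overline\chi(b)
\prod_{p>w}\Bigl(1-\frac1p\Bigr)^{\kappa}
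\sum_{\nu\ge0}\frac{f\chi(p^\nu)}{p^\nu}+o(1).$$
The products tend to $1$ as $w\to\infty$. So we can fix an unlimited $w$, small
enough that $Q\le\ln\ln\psi$ and that for all $f,W,b$ as above
\begin{equation}\label{mean}
\sum_{n\le y,\ n\equiv b\ (W)}\tilde f(n)=(\gamma+o(1))\frac yW
\qquad(y=x^{1+o(1)}).
\end{equation}
Every standard positive integer now divides $W$.

Let $\eta>0$ be small and standard, and let $z=x^{\eta^2}$. Let $f^\eta$ and
$\tilde f^\eta$ denote the restrictions of $f$ and $\tilde f$ to the integers
with $n_z/n_w\le x^\eta$. Implied constants depend on $\eta$ only where this is
indicated. We have $f(n)\le\eta f^*(n)$ if $n_z/n_w>x^\eta$ or
$n_w\nmid\sqrt Q$. Hence Lemma~\ref{upper} gives
\begin{equation}\label{split}
E\le E^{Err}+E^{MT}+O(\eta Hx\LL^\varkappa),
\end{equation}
where
\begin{align*}
E^{Err}&=\sum_{h\le H}\Bigl|\mathop{{\sum}^*}_{n}
 \Bigl(\prod_if_i^\eta(n+a_ih)-\LL^\varkappa\prod_if_i^{[w]}(n+a_ih)\Bigr)\Bigr|,\\
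E^{MT}&=\LL^\varkappa\sum_{h\le H}\Bigl|\mathop{{\sum}^*}_{n}
 \prod_if_i^{[w]}(n+a_ih)-x\,\Sg(h)\Bigr|.
\end{align*}
The star means that $\eta x<n\le x$ and that every $d_i=(n+a_ih)_w$ divides
$\sqrt Q$.

Write $n=Qm+n_0$ and $h=Ql+h_0$. Then $n+a_ih=d_i(W_i(m+a_il)+b_i)$, where
$W_i=Q/d_i$ and $(b_i,W_i)=1$. The pair of classes $(n_0,h_0)$ contributes to
$E^{Err}$ at most
\begin{equation}\label{class}
O\Bigl(\frac{Hx\LL^\varkappa}{Q^2}\,V^\varkappa\prod_if_i(d_i)\cdot R\Bigr),
\end{equation}
where
$$R=\E_l\Bigl|\E_m\prod_i\tilde f_i^\eta\bigl(W_i(m+a_il)+b_i\bigr)
-\prod_i\gamma_i\Bigr|.$$
In \S\S\ref{dil}--\ref{compl} we prove that $R\ll\eta$.

\section{Eigenfunctions of the dilations}\label{dil}

Fix $W$ and $b$. A \emph{range} is an interval $J$ of non-infinitesimal length
all of whose points are $\LL+o(\ln H)$. We give the set
$$\Omega(J)=\{n\equiv b\ (W):\ \ln n\in J\}$$
the probability measure with weights proportional to $1/n$, and write $\E_J$ for
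the mean.

A \emph{band} $\PP$ is the set of primes $p\equiv1\pmod W$ with
$A<\ln\ln p\le A+L$, where $e^A/\ln\LL$ and $L/W$ are unlimited and
$e^{A+L}=o(\ln H)$. It carries weights proportional to $1/p$. By
Lemma~\ref{primes}, $\Sigma=\sum_{p\in\PP}1/p$ is unlimited. The range $J$ is
\emph{long} for $\PP$ if $e^{A+L}=o(|J|)$.

\begin{lemma}\label{TK}
Let $F=1$ or $F=\tilde f$. For every bounded internal function $u$,
$$\E_JF(n)u(n)=\E_{p\in\PP}\,\E_{J-\ln p}\,F(n)u(pn)+o(1).$$
If $J$ is long, then $J-\ln p$ may be replaced by $J$.
\end{lemma}

\begin{proof}
Take $F=\tilde f$; the other case is the same. Let $c>0$ be the common value of
$f$ on $\PP$. Integers divisible by some $p^2$ are negligible, since $p$ exceeds
every standard power of $\LL$. Expanding the square and using \eqref{mean}, we
get
$$\E_J\tilde f(n)\Bigl(\frac1{c\Sigma}\sum_{p\in\PP}\mathbb I_{p\mid n}-1\Bigr)^2
=o(1).$$
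It remains to apply the Cauchy--Schwarz inequality.
\end{proof}

Thus, for long $J$, the map $(n,p)\mapsto pn$ from $\Omega(J)\times\PP$ to
$\Omega(J)$ is defined a.e.\ and preserves measure. Let $|T|\le x^{O(1)}$. A
bounded measurable function $v$ is a \emph{$T$-eigenfunction} if
$v(pn)=p^{iT}v(n)$ for a.e.\ $(n,p)$. For $T=0$ we call it \emph{invariant}.

Let $q$ be a standard positive power of $W$, and let $\rho=\sqrt H/(xq)$. A
\emph{window} is the part of $\Omega(J)$ that lies in one class modulo $q$ and
satisfies $j\rho<\ln n\le(j+1)\rho$ for some integer $j$. Apart from the
negligible windows at the ends of $J$, it is a progression with $H^{1/2+o(1)}$
terms. Together with its two neighbours it forms a \emph{triple window}.

A \emph{local nilsequence} of degree $s$ is an internal function with the
following property for some standard $M$. Each window splits into at most $M$
progressions of difference at most $Mq$, and on each of them the function is a
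nilsequence of degree $s$ and complexity at most $M$. These functions form an
algebra that is closed under conjugation and under $u(n)\mapsto u(pn)$. Let
$\NN_s(q)$ be its closure in $L^2(\Omega(J))$. The orthogonal projection onto
$\NN_s(q)$ is a conditional expectation. Let $\NN_\flat\subset\NN_0(q)$ be the
closure of the set of bounded internal functions of $\lfloor M\ln n\rfloor$, with
$M$ standard.

\begin{theorem}\label{K}
Let $J$ be long for $\PP$, and let $v$ be a $T$-eigenfunction orthogonal to
$n^{iT}\NN_\flat$. Then $v$ is orthogonal to $\NN_s(q)$ for all standard $s\ge0$
and all $q$. In particular, every invariant function in $\NN_s(q)$ belongs to
$\NN_\flat$.
\end{theorem}

The second assertion follows from the first by subtracting the projection onto
$\NN_\flat$, in view of the next lemma.

\begin{lemma}\label{proj}
The projection of a $T$-eigenfunction $v$ onto $\NN_s(q)$ or $\NN_\flat$ is a
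$T$-eigenfunction.
\end{lemma}

\begin{proof}
Let $\Pi v$ be the projection and let $u$ be a generator of the space. The
function $u_p(n)=p^{-iT}u(pn)$ lies in the same space, so
$$\|v-u_p\|_2^2=\|v-\Pi v\|_2^2+\|\Pi v-u_p\|_2^2.$$
The mean of the left side over $p$ is $\|v-u\|_2^2$. Now let $u\to\Pi v$.
\end{proof}

Let $A+L/2\le\ln\ell\le A+L-2$. Let $J_1$ and $J_0=J_1-2\ell$ be subintervals of
$J$ of length $\ell$. For $i=0,1$, let $Z_i$ be the space of \emph{positions}
$\zeta=(y,j)$, where $\ln y\in J_i$ and $j$ is a class modulo $q$ inside
$b\bmod W$. We give it the measure that is uniform in $\ln y$ and $j$. Put
$\lambda\zeta=(\lambda y,j)$ for real $\lambda\asymp1$, and
$\zeta/p=(y/p,jp^{-1})$ for $p\in\PP$.

An \emph{edge} is a pair $(\zeta,p)$ with $\zeta\in Z_1$ and $\zeta/p\in Z_0$. It
has weight proportional to $(\ln p)/p$. A function $\phi$ of the position is
\emph{stable} if there is a standard $M$ such that, for each $\lambda$ with
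$|\ln\lambda|\le x^{-M}$, we have $\phi(\lambda\zeta)=\phi(\zeta)$ a.e.

\begin{lemma}\label{mix}
If a bounded stable function on $Z_0\cup Z_1$ satisfies
$\phi(\zeta)=\phi(\zeta/p)$ for a.e.\ edge, then it is a.e.\ constant.
\end{lemma}

\begin{proof}
Let $K$ be the group of classes modulo $q$ that are $1$ modulo $W$. Consider the
measure on $\mathbb R\times K$ with mass $\varphi(W)\ln p/(\ell p)$ at
$(\ln p,p)$, for $p\in\PP$ and $\ell<\ln p\le3\ell$. Compare it with $\ell^{-1}$
times Lebesgue measure on $(\ell,3\ell]$, multiplied by the uniform probability
measure on $K$. By Lemma~\ref{primes}, their Fourier transforms differ by
$O(We^{-\ell/10}\LL^2)=o(1)$ for $|t|\le x^{M+1}$.

We may replace $\phi$ by its average over $|\ln\lambda|\le x^{-M}$. Then the
frequencies $|t|>x^{M+1}$ carry an infinitesimal part of its $L^2$ mass. By
Parseval's identity, the mean of $\phi(\zeta)\overline\phi(\zeta/p)$ over the
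edges equals $\int_{Z_1}\phi\int_{Z_0}\overline\phi$. Hence
$\int_{Z_1}\int_{Z_0}|\phi(\zeta)-\phi(\zeta')|^2=0$.
\end{proof}

Choose $\ln\ell$, and then $J_1$, uniformly at random. The averaged measure on
the edges is at most a constant times the product measure on positions and
primes. So any countable family of statements valid for a.e.\ $(n,p)$ remains
valid for a.e.\ choice of $J_0,J_1$. Orthogonality to $\NN_s(q)$ or
$n^{iT}\NN_\flat$ also passes to a.e.\ $J_1$, because test functions can be
chosen independently on different unit intervals of $\ln n$.

\begin{proof}[Proof of Theorem~\ref{K} for $s=0$]
The projection $\Pi v$ onto $\NN_0(q)$ is a $T$-eigenfunction. It may be viewed
as a function $\phi$ of the position, with $qW$ in place of $q$ as the modulus.
It is unchanged a.e.\ under $\zeta\mapsto\lambda\zeta$ whenever
$\ln\lambda=o(\rho)$. By Lemma~\ref{mix}, $\phi(\zeta)y^{-iT}$ is a constant $c$
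on $Z_1$ for a.e.\ $J_1$.

If $c\ne0$, it follows that $T\rho=O(1)$ and that $\Pi v=cn^{iT}$ on
$\Omega(J_1)$. Then $|c|^2=\int_{\Omega(J_1)}v\,\overline{\Pi v}=0$, which is
absurd. Thus $\Pi v=0$.
\end{proof}

\section{Rigidity of the leading coefficients}

Let $s\ge1$, $q'=q^2W^2$ and $\rho'=\sqrt H/(xq')$. For $\zeta=(y,j)$ put
$N_\zeta=\rho'y/q$. Let $d_\zeta(\beta)$ be the standard part of
$N_\zeta^s\langle\beta\rangle$, or $\infty$ if this number is unlimited. Two real
numbers are \emph{equivalent at $\zeta$} if $d_\zeta$ vanishes on their
difference. This relation is the same at $\zeta$ and at $\lambda\zeta$. By
Lemma~\ref{one},
\begin{equation}\label{dist}
d_{\zeta/p}(p^s\beta)=d_\zeta(\beta)\quad\text{for all but at most one }p.
\end{equation}

A \emph{system} is given by finitely many internal real functions
$\alpha_1,\dots,\alpha_m$ on $Z_0\cup Z_1$, with $m\ge1$. We require that the
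sets $A_\zeta$ of equivalence classes of the numbers $\alpha_i(\zeta)$ have two
properties:
\begin{enumerate}
\item[(a)] $A_{\zeta/p}=p^sA_\zeta$ for a.e.\ edge;
\item[(b)] if $\ln\lambda=o(\rho)$, then $A_{\lambda\zeta}=A_\zeta$ a.e.
\end{enumerate}

\begin{lemma}\label{rigid}
For every system there is $c_0=O(1/\rho)$ such that, for a.e.\ $\zeta\in Z_1$,
the set $A_\zeta$ contains the class of $j/(qW)+c_0N_\zeta^{-s}$ for some integer
$j$.
\end{lemma}

\begin{proof}
By \eqref{dist} and Lemma~\ref{mix}, the size $|A_\zeta|$ is a.e.\ constant. Pass
to a subsystem for which it is least.

\emph{Symmetries.} For $\lambda\asymp1$ and $c=O(1/\rho)$ consider the finite set
$$D(\lambda,c)=\mathbb R\cap\bigl\{d_\zeta(\alpha'-\alpha-cN_\zeta^{-s}):\
\alpha\in A_\zeta,\ \alpha'\in A_{\lambda\zeta}\bigr\}.$$
By (a) and \eqref{dist}, it is the same at both ends of a.e.\ edge. By (b) and
Lemma~\ref{mix}, it is a.e.\ independent of $\zeta$.

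Suppose that $0\in D(\lambda,c)$. The classes $\alpha\in A_\zeta$ with
$\alpha+cN_\zeta^{-s}\in A_{\lambda\zeta}$ then form a subsystem. Indeed, (a)
follows from \eqref{dist}, and (b) holds because $c\rho=O(1)$. By minimality,
\begin{equation}\label{sym}
A_{\lambda\zeta}=A_\zeta+cN_\zeta^{-s}\quad\text{a.e.\ on }Z_0\cup Z_1.
\end{equation}
Call $(\lambda,c)$ a \emph{symmetry} if \eqref{sym} holds. If $(\lambda,c)$ and
$(\lambda',c')$ are symmetries, then so is
$(\lambda\lambda',c+\lambda^{-s}c')$.

\emph{Doubling.} Let $\mathsf S(\lambda,c)$ be the following internal statement:
for at least half of the $\zeta\in Z_1$ there are $i,i'$ with
$$N_\zeta^s\,\|\alpha_{i'}(\lambda\zeta)-\alpha_i(\zeta)-cN_\zeta^{-s}\|\le1.$$
Every symmetry satisfies it. Conversely, it implies that $D(\lambda,c)$ contains
some $\delta\in[-1,1]$, and then $(\lambda,c+\delta)$ is a symmetry. So for
$1\le\lambda\le2$ and $c=O(1/\rho)$,
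\begin{equation}\label{double}
\mathsf S(\lambda,c)\ \Longrightarrow\ \mathsf S(\lambda^2,c')
\text{ for some }|c'|\le2|c|+2.
\end{equation}
By (b) and underspill, there is a standard $M$ such that $\mathsf S(\lambda,0)$
holds for $0\le\ln\lambda\le\rho/M$. Given $\lambda\in[1,2]$, take the least
$j\ge0$ with $2^{-j}\ln\lambda\le\rho/M$. Both sides of \eqref{double} are
internal statements, so internal induction lets us apply it $j$ times. Throughout
we have $|c|\le2^{j+1}=O(1/\rho)$. Hence every $\lambda\in[1,2]$ belongs to a
symmetry $(\lambda,c_\lambda)$.

\emph{Removing the drift.} If $(\lambda,c)$ and $(\lambda,c')$ are symmetries,
then translation by $(c-c')N_\zeta^{-s}$ permutes $A_\zeta$. So
$d_\zeta(m!\,(c-c')N_\zeta^{-s})=0$ a.e. Since $N_\zeta$ is proportional to the
continuous variable $y$, this forces $c-c'=o(1)$.

Compose $(\lambda,c_\lambda)$ and $(2,c_2)$ in both orders. This gives
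$$c_\lambda=c_0(\lambda^{-s}-1)+o(1),\qquad c_0=-c_2/(1-2^{-s}).$$
Thus the sets $B_\zeta=A_\zeta-c_0N_\zeta^{-s}$ satisfy (a), and
$B_{\lambda\zeta}=B_\zeta$ a.e.\ for each $\lambda\in[1,2]$.

\emph{The rational part.} By Fubini's theorem, for a.e.\ $\zeta\in Z_1$ there is
$P\in\PP$ such that $p^sB_\zeta=B_{\zeta/p}=B_{\zeta/P}$ for a.e.\ prime
$p\in[P,2P]$ with $p\equiv P\pmod q$. Fix $\beta\in B_\zeta$. For a positive
proportion of these primes, the numbers $p^s\beta$ lie in one class. Any two such
primes satisfy
$$\|(p_1^s-p_2^s)\beta\|=o(P^sN_\zeta^{-s}).$$
A pair with $|p_1-p_2|\gg P$ gives $\beta=j/r+o(N_\zeta^{-s})$, where $(j,r)=1$
and $r\le(2P)^s$. Since $\ln P=o(\ln N_\zeta)$, we then have $r\mid p_1^s-p_2^s$
for all pairs.

Put $r_1=[r,q]/q$. Our primes lie in at most $s^{\omega(r_1)}$ classes modulo
$qr_1$, where $\omega$ counts distinct prime factors. If $qr_1>\sqrt P$, these
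classes contain only $P^{1/2+o(1)}$ integers up to $2P$, which is too few.
Otherwise the Brun--Titchmarsh inequality gives
$s^{\omega(r_1)}\gg\varphi(r_1)$. So $r_1$ is standard and $r\mid qW$.
\end{proof}

\section{Proof of Theorem \ref{K}}\label{key}

Let $s\ge1$. Assume the theorem in degree $s-1$, for all ranges, bands, $T$ and
$q$. Let $|v|\le1$, and suppose that the projection $v_s$ of $v$ onto $\NN_s(q)$
is non-zero. It is a $T$-eigenfunction by Lemma~\ref{proj}.

We identify each triple window with an interval $[N]$ by $n=qm+n_0$. On a.e.\
triple window, $v_s$ is an $L^2$ limit of $1$-bounded modelled functions. Also,
$v-v_s$ is orthogonal there to all modelled functions, since otherwise we could
assemble a local nilsequence that correlates with it.

The approximations can be chosen measurably. For a given standard accuracy and a
given standard bound on the complexity, the windows that admit one form a
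countable intersection of internal sets, by saturation. Choosing on each window a
sequence that is as irrational as possible makes the choice internal. We fix such
choices for a sequence of accuracies tending to zero.

\emph{Step 1: smoothing.} On each window let $\Phi=\DD v_s$, computed on the
triple window around it. Up to $o(1)$, the value $\Phi(n)$ depends only on $v_s$
and on the length $3\vartheta\rho n/q$, and not on the partition into windows.

By Lemma~\ref{inv}, the $U^{s+1}$ norm of $v_s$ is bounded below on a set of
windows of positive measure. By van der Corput's inequality, the local Gowers
norm at the shorter length is positive if $\vartheta$ is small enough. Its
$2^{s+1}$-th power is $\int\Phi\,\overline{v_s}$. We fix such a $\vartheta$, so
that $\Phi\ne0$. By \eqref{lip} and Lemma~\ref{dual}, on a.e.\ window $\Phi$ is
an a.e.\ uniform limit of modelled functions.

We claim that $\Phi$ is a $T$-eigenfunction. Let $I$ be the triple window around
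$pn$, and let $u$, modelled by $F$, approximate $v_s$ on $I$. By
Lemma~\ref{models}(ii), for a.e.\ $p$ the function $u(p\,\cdot)$ is modelled on
the progression $I/p=\{n':pn'\in I\}$. It is modelled by the same $F$, after an
affine relabelling of the classes modulo $r$. Lemma~\ref{dual} gives
$$\DD\bigl(u(p\,\cdot)\bigr)(n)=(\DD u)(pn)\quad\text{for a.e.\ }(n,p),$$
since both sides equal the value of $F^\sharp$ at the point attached to $pn$. The
map $(n,p)\mapsto pn$ preserves measure. So, as $u\to v_s$, the two sides tend in
mean to $p^{iT}\Phi(n)$ and $\Phi(pn)$. This proves the claim.

\emph{Step 2: the moduli of the components.} The dilated model approximates
$\Phi(p\,\cdot)=p^{iT}\Phi$ a.e.\ uniformly on the middle third of $I/p$. Hence
the functions $\sigma_j(\Phi)$ are invariant. They lie in $\NN_{s-1}(q)$, and so
in $\NN_\flat$ by the inductive hypothesis. By Lemma~\ref{mix}, they are
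constants $\sigma_j$ on $J_0\cup J_1$, for a.e.\ choice of these intervals.

By \eqref{pars}, we can choose $J_0,J_1$ so that $\sigma_1>0$ and all the a.e.\
statements above remain valid. We also require that, on $\Omega(J_1)$, the
function $v$ be orthogonal to $n^{iT}\NN_\flat$ and be a $T$-eigenfunction for
the band
$$\PP'=\{p\in\PP:\ \ln\ln p\le A+L/3\}.$$
The range $J_1$ is long for $\PP'$.

Take a standard $\delta$ with $0<5\delta<\sigma_1$ such that no $\sigma_j$ lies
in $(\sigma_1-5\delta,\sigma_1)$. On each triple window take $u$, modelled by
$F$, so close to $v_s$ that $|\Phi-\DD u|\le\delta$. Then no $|F^\sharp_\xi|$
takes a value in $(\sigma_1-4\delta,\sigma_1-\delta)$. For a fixed class
$j\bmod r$, the domain of $F_\xi^\sharp$ is connected. So on that class either
$|F_\xi^\sharp|\ge\sigma_1-\delta$ everywhere or
$|F_\xi^\sharp|\le\sigma_1-4\delta$ everywhere.

Call $\xi$ \emph{leading} if the first case occurs for some $j$. Leading
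frequencies exist. By Lemma~\ref{dual} and \eqref{lip}, each of them has
$\|F_\xi\|_2\gg_\vartheta\sigma_1$, so their number is bounded. Let $u_\xi$ be
modelled by $F_\xi$. If $u$ was taken close enough to $v_s$, then on the triple
window
\begin{equation}\label{corr}
\Bigl|\int v\,\overline{u_\xi}\Bigr|=\Bigl|\int v_s\,\overline{u_\xi}\Bigr|
\ge\tfrac12\|F_\xi\|_2^2\gg1 .
\end{equation}

\emph{Step 3: the system.} Lemma~\ref{top}, applied to $F_\xi^\sharp$, attaches a
polynomial $P_\xi(m)$ to each leading $\xi$. For a position $\zeta$ in the
window, let $A_\zeta$ consist of the coefficients of $m^s$ in the polynomials
$WP_\xi$. Property (b) is clear.

To check (a), compare the dilated model from the window of $\zeta$ with the model
from the window of $\zeta/p$. For a.e.\ edge, the middle thirds of their domains
overlap in an interval of non-infinitesimal relative length. In a common
refinement on this interval, the two approximations to $\Phi$ differ by at most
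$2\delta$, after division of the first by $p^{iT}$. The same is then true of
their components. So the leading frequencies of the two models correspond to each
other.

By Lemma~\ref{top}, the corresponding leading coefficients agree up to a fraction
with standard denominator and an error $O((N/p)^{-s})$. Multiplication by $W$
removes the fraction. Since $\rho'\le\rho/W^2$, the remaining error is
$o(N_{\zeta/p}^{-s})$. This proves (a).

\emph{Step 4: lowering the degree.} By Lemma~\ref{rigid}, on a.e.\ window in
$\Omega(J_1)$ some $P_\xi$ has leading coefficient
$$\frac j{qW^2}+\frac{c_0}W\Bigl(\frac q{\rho'y}\Bigr)^s+O(N_\zeta^{-s}).$$
This holds at all points $\zeta$ of the triple window, since $c_0\rho=O(1)$. Put
$$T'=(-1)^{s-1}\frac{2\pi sc_0}{W\rho'^s}.$$
Then $|T'|\le x^{O(1)}$ and $T'\rho'^{s+1}=o(1)$.

Consider one of the shorter windows that belong to $q'=q^2W^2$. On it
$e(jm^s/(qW^2))$ is constant. By Taylor's formula, $e(P_\xi(m))n^{-iT'}$ is there
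a polynomial phase of degree at most $s-1$, multiplied by a factor that is
Lipschitz on the scale of that window. The function $u_\xi\,e(-P_\xi)$ has
frequency $0$. Hence $u_\xi n^{-iT'}$ is a uniform limit of local nilsequences of
degree $s-1$ for $q'$.

Take a set of disjoint triple windows of positive measure on which the
complexities are bounded. On each of them multiply $u_\xi$ by a unimodular
constant that makes the integral in \eqref{corr} positive. It follows that
$vn^{-iT'}$ is not orthogonal to $\NN_{s-1}(q')$ on $\Omega(J_1)$. But this
function is a $(T-T')$-eigenfunction for $\PP'$, and it is orthogonal to
$n^{i(T-T')}\NN_\flat$. This contradicts the inductive hypothesis. \qed

\section{A sieve majorant}

Fix a smooth real function $\Upsilon$ supported in $[-1,1]$ with
$\Upsilon(0)=1$. Put
\begin{gather*}
\theta(n)=\Bigl(\sum_{d\mid n,\ (d,Q)=1}\mu(d)\,
 \Upsilon\Bigl(\frac{\ln d}{\ln z}\Bigr)\Bigr)^2,\\
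\nu(n)=1+(V\LL)^{1-\kappa}
 \sum_{d\mid n,\ d\le x^\eta,\ (d,Q)=1}f(d)\,\theta(n/d).
\end{gather*}
The term $d=n_z$ shows that $\tilde f^\eta(n)\ll_\eta\nu(n)$ for $n\le x^2$
coprime to $Q$. Also $\nu(n)=\nu(n/n_w)$. Let $\overline\nu$ denote the mean of
$\nu$ over all integers.

\begin{lemma}\label{LF}
Let $t$ be standard and let $\eta$ be small in terms of $t$. Let
$\nu_1,\dots,\nu_t$ be majorants of this kind, and put
$\mathfrak d=\prod_{i<j}(h_i-h_j)$. If $n$ runs through a class modulo a divisor
of $Q$ in an interval of length $x^{1+o(1)}$, then
$$\E_n\prod_i\nu_i(n+h_i)=\prod_i\overline\nu_i+o(1)
+O_\eta\Bigl(\prod_{w<p\le x,\ p\mid\mathfrak d}
\Bigl(1+\frac{O(1)}p\Bigr)-1\Bigr).$$
Moreover, $\overline\nu_i\asymp_\eta1$.
\end{lemma}

\begin{proof}
For $(j,Q)=1$, the mean of $\theta(n)\mathbb I_{j\mid n}$ is
$\ll\tau(j)^{O(1)}/(jV\ln z)$. This is the usual estimate for smooth Selberg
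weights. It is obtained by expanding $e^u\Upsilon(u)$ in a Fourier integral and
bounding the resulting Euler product, as in \cite[Appendix~D]{GT1}. Summing over
$d$, we find that the mean of $\nu(n)\mathbb I_{j\mid n}$ is
$\ll_\eta\tau(j)^{O(1)}/j$.

Expand $\nu$ in Ramanujan sums $c_j$. Since $|c_j(n)|\le(n,j)$, we obtain
$$\nu(n)=\sum_{j\le x^{2\eta},\ (j,Q)=1}\hat\nu(j)c_j(n),\qquad
\hat\nu(1)=\overline\nu,\qquad\hat\nu(j)\ll_\eta\frac{\tau(j)^{O(1)}}j.$$
With a total error $x^{O(t\eta)-1}$, we may replace the mean of each product
$\prod_ic_{j_i}(n+h_i)$ by its complete mean. The complete mean factors over the
primes.

Consider the factor at $p$, and let $p^{e_i}\|j_i$ with $e=\max e_i\ge1$. If
$p\nmid\mathfrak d$, the factor vanishes unless $e=1$ and at least two of the
$e_i$ equal $1$. In that case it is $O(1)$. If $p\mid\mathfrak d$, its modulus is
at most $(e+1)p^{e_1+\dots+e_t-e}$. So the local sums are $1+O(p^{-2})$ and
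$1+O(1/p)$, respectively. The lemma follows, since $w$ is unlimited.
\end{proof}

Suppose that each $h_i-h_j$ is a non-constant affine form of size $H^{O(1)}$,
with coefficients composed of primes $p\le w$, in variables that range over
intervals of length at least $H^{1/5}$. Then the last term in Lemma~\ref{LF} has
mean $o(1)$. The tuples with $\mathfrak d=0$ contribute only
$\LL^{O(1)}H^{-1/5}$. We call this the \emph{linear forms estimate}.

Apply it to cubes with sides $H^{1/4}$, and then use van der Corput's inequality.
If $\eta$ is small in terms of $s$, we find that the $U^{2s+2}$ norm of
$\nu-\overline\nu$ on the windows with $q=W$ is $o(1)$ in $2^{2s+2}$-th power
mean. The same holds on unions of a standard number of consecutive windows.

\section{Completion of the estimation of $R$}\label{compl}

From now on $s=k-1$ and $q=W$. Let $J$ be any range. If $u$ is a local
nilsequence, then so is $|u|$. By Lemma~\ref{inv}, applied to
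$\nu-\overline\nu$,
$$|\E_J\tilde f^\eta u|\ll_\eta\E_J\nu|u|=\overline\nu\,\E_J|u|+o(1).$$
So there is a bounded function $\Psi^\eta\ge0$ in $\NN_s(W)$ with
$\E_J\tilde f^\eta u=\int\Psi^\eta u+o(1)$ for all such $u$. By
Lemma~\ref{upper},
\begin{equation}\label{tail}
\E_J(\tilde f-\tilde f^\eta)\ll\eta\qquad(|J|\ge1).
\end{equation}
Hence, as $\eta\to0$, the functions $\Psi^\eta$ converge in $L^1$ to a function
$\Psi$ with $\E_J\tilde fu=\int\Psi u+o(1)$. Since $\tilde f^\eta\le\tilde f$, we
have $0\le\Psi^\eta\le\Psi$.

\begin{lemma}\label{const}
If $J$ is long for some band, or if $1\le|J|=O(1)$, then $\Psi=\gamma$ a.e.
\end{lemma}

\begin{proof}
Let $J$ be long. Lemma~\ref{TK} gives $\int\Psi u=\iint\Psi(n)u(pn)$ for local
nilsequences $u$. By bounded convergence the same holds for $v=\arctan\Psi$. The
function $Y(t)=-\ln\cos t$ is strictly convex on $[0,\pi/2)$, so
$$Y(v(pn))-Y(v(n))\ge\Psi(n)\bigl(v(pn)-v(n)\bigr),$$
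with equality only if $v(pn)=v(n)$. Both sides are integrable and have integral
zero. So $v$ is invariant, and $v\in\NN_\flat$ by Theorem~\ref{K}. Now
\eqref{mean} shows that $\Psi=\gamma$.

In other words, for every standard $M$, the largest correlation of
$\tilde f-\gamma$ on a window with a local nilsequence of complexity at most $M$
has mean $o(1)$ over any long range.

Now let $|J|=O(1)$. Define two bands $\PP_1,\PP_2$ by requiring that
$\ln p/\ln\LL$ lie in $(\psi^{1/5},\psi^{2/5}]$ and in
$(\psi^{3/5},\psi^{4/5}]$, respectively. By Lemma~\ref{TK},
$$\E_J(\tilde f-\gamma)u
=\E_{p\in\PP_2}\E_{J-\ln p}\,(\tilde f(n)-\gamma)\,u(pn)+o(1).$$
Split $\PP_2$ into pieces $\ell<\ln p\le2\ell$. On each piece, the mean of the
uniform measures on $J-\ln p$ is $O(1)$ times the uniform measure on the range
$J-[\ell,2\ell]$. This range is long for $\PP_1$, and the functions
$u(p\,\cdot)$ have uniformly bounded complexity. So the mean over every piece is
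$o(1)$.
\end{proof}

We return to $R$. For each $i$ take a range of limited length that covers all the
arguments of $\tilde f_i^\eta$, with room to spare. Choose an internal
representative of $\Psi_i^\eta$ with values in $[0,\gamma_i]$. The function
$F_i=\tilde f_i^\eta-\Psi_i^\eta$ is $O_\eta(\nu_i)$ and is orthogonal to all
local nilsequences. By Lemma~\ref{inv}, its $U^k$ norm is $o(1)$ on a.e.\ union
of a standard number of consecutive windows. This norm is
$O_\eta(1+\|\nu_i-\overline\nu_i\|_{U^k})$, so it is also $o(1)$ in $2^k$-th
power mean.

Regard the $j$-th function as a function of $m$ through $n=W_jm+b_j$. We claim
that
\begin{equation}\label{vN}
\E_{l}\,\epsilon_l\,\E_m F_i(m+a_il)\prod_{j\ne i}K_j(m+a_jl)=o(1)
\end{equation}
whenever $|\epsilon_l|\le1$ and $|K_j|\ll_\eta\nu_j$. This is the local
generalized von Neumann inequality; compare \cite{GT1,TZ}. To prove it, replace
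$(m,l)$ by
$$\Bigl(m+y_i-\sum_{j\ne i}a_jy_j,\quad l+\sum_{j\ne i}y_j\Bigr),$$
and average over $y_1,\dots,y_k$ with smooth weights on the scale of a window.
The boundary terms are $O(\LL^{O(1)}H^{-1/5})$. Now $\epsilon_l$ does not depend
on $y_i$, and the factor $K_j$ does not depend on $y_j$.

Apply the Cauchy--Schwarz inequality once for each of the $k$ variables, with the
majorants as weights. We are left with the box average of $F_i$ in the directions
$1$ and $a_i-a_j$, weighted by the mean over $l$ of a product of majorants. One
more application, together with the linear forms estimate, replaces this weight
by a constant. Finally, localize $m$ by a smooth partition of unity and expand
the smooth weights in Fourier series. This bounds the box average by the mean of
the $2^k$-th powers of the $U^k$ norms above, and \eqref{vN} follows.

By \eqref{vN}, we may replace the functions $\tilde f_i^\eta$ in $R$ by
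$\Psi_i^\eta$, one at a time. We have $0\le\Psi_i^\eta\le\gamma_i\ll1$. By
\eqref{tail} and Lemma~\ref{const}, the mean of $\gamma_i-\Psi_i^\eta$ is
$O(\eta)$ on every unit interval of $\ln n$. Therefore
\begin{equation}\label{R}
R\ll\eta,
\end{equation}
uniformly in the classes $(n_0,h_0)$.

\section{Evaluation of the main term}\label{main}

Let $D$ be a modulus that serves for all the $f_i$. For $\chi$ modulo $D$ and
$w\ge D$, the Chinese remainder theorem gives
$\chi(n/n_w)=\prod_{p\le w}\chi_p(n)$. Here $\chi_p$ is a unimodular function of
$n\in\mathbb Z_p\setminus\{0\}$. For $p\nmid D$ it equals
$\overline\chi(p)^{v_p(n)}$, where $v_p$ is the $p$-adic valuation. Hence
$$\Sg_w(h)=\prod_i\frac1{\Gamma(\kappa_i)}
\sum_{\chi_1,\dots,\chi_k}\ \prod_{p\le w}\beta_p,$$
where $\chi_i$ runs through the group $\mathcal X$ of $f_i$ and
$$\beta_p=\Bigl(1-\frac1p\Bigr)^{\varkappa}\int_{\mathbb Z_p}
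\prod_if_i\bigl(p^{v_p(n+a_ih)}\bigr)\chi_{i,p}(n+a_ih)\,dn.$$
By H\"older's inequality, $\beta_p=1+O(1/p)$. If
$p\nmid Dh\prod_{i<j}(a_i-a_j)$, then $f_i(p)\overline\chi_i(p)=f_i(p)$, and so
$$\beta_p=1+\frac1p\sum_i\bigl(f_i(p)-\kappa_i\bigr)+O(p^{-2}).$$
By Mertens' theorem in progressions, the products converge as $w\to\infty$. Thus
$\Sg(h)$ exists and is $O(\Delta(h))$. For our unlimited $w$,
$$\Sg(h)-\Sg_w(h)\ll\Delta(h)\Bigl(o(1)+\sum_{p\mid h,\ p>w}\frac1p\Bigr),$$
and the mean of the right side over $h\le H$ is $o(1)$.

The same computation applies if the characters are omitted and $f_i(p^\nu)$ is
replaced by $\nu f_i(p^\nu)$ for $\nu\ge1$. It shows that the mean over $n$ of
$V^\varkappa\prod_if_i((n+a_ih)_w)$ is $O(\Delta(h))$. It also shows that the
integers $n$ with some $(n+a_ih)_w\nmid\sqrt Q$ contribute $O(\Delta(h)/w)$ to
this mean.

The first bound, together with \eqref{class} and \eqref{R}, gives
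$E^{Err}\ll\eta Hx\LL^\varkappa$. The summand in $E^{MT}$ has period $Q$ in $n$,
so the second bound gives $E^{MT}\ll\eta Hx\LL^\varkappa$. By \eqref{split},
$$E\ll\eta Hx\LL^\varkappa$$
with a constant independent of $\eta$. For small $\eta$ this contradicts
$E>\varepsilon Hx\LL^\varkappa$, and Theorem~\ref{T} follows. \qed

\end{document}
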